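\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\he}{\widehat{e}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}

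\begin{document}
\title{\bf On the Deligne Splitting of Meromorphic Forms\\ on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a canonical bigrading on the algebraic de Rham complex of an abelian variety that induces the Deligne splitting on the cohomology of every Zariski open subset. It extends the modular weight grading of Sheng and Zhou to forms of any degree, with poles of any order along any divisor. As an application, we split the Eisenstein-Kronecker form attached to the Gromov-Witten theory of elliptic curves for all values of its parameters.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The cohomology of a smooth complex variety $U$ has a canonical decomposition $H^k(U)=\bigoplus I^{p,q}$, due to Deligne \cite{D71}. Its definition involves complex conjugation, so one does not expect to see it on algebraic differential forms. Sheng and Zhou \cite{SZ} recently found a case, coming from mirror symmetry, in which one does.

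We first recall their result. Let $E$ be an elliptic curve, and let $\sD\subseteq E^n$ be the union of the hypersurfaces
\begin{equation}\label{eqskl}
s_{k,\ell}:=z_k-z_\ell+c_{k,\ell}=0\,,\qquad k\neq \ell\,.
\end{equation}
They study a meromorphic $n$-form $\omega_n$ with poles along $\sD$ (see \eqref{eqomega}), whose $I^{n,0}$-component gives the Gromov-Witten generating series of an elliptic curve. They take the $c_{k,\ell}$ generic, so that $\sD$ has simple normal crossings and $\omega_n$ is logarithmic. They then define a modular weight grading on logarithmic Eisenstein-Kronecker $n$-forms, and prove that the graded pieces $\phi_j$ of $\omega_n$ are closed, with $[\phi_j]\in I^{n,j}$ \cite[Theorem 1.1]{SZ}.

More general forms, and divisors without normal crossings, are left open in \cite[Section 4.3]{SZ}. Such divisors already occur in the Gromov-Witten application. There $c_{k,\ell}$ depends only on $k$, so that $s_{1,3}-s_{1,4}-s_{2,3}+s_{2,4}=0$ once $n\geq 4$.\\

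In this work we remove these restrictions, and also the restriction to divisors of the shape \eqref{eqskl}. Let $X$ be a complex abelian variety with linear coordinates $z_1,\dots,z_n$. Let $\cR$ be the Zariski sheaf of \emph{almost-meromorphic} functions: a section over $U$ is a periodic polynomial in $\bar z_1,\dots,\bar z_n$ whose coefficients are meromorphic on $\C^n$ and holomorphic over $U$. The forms in $dz_i,d\bar z_i$ with coefficients in $\cR$ make up a complex $\cE^\bullet$, which contains the algebraic de Rham complex $\Omega_X^\bullet$. We give $dz_i$ and $d\bar z_i$ the bidegrees $(1,0)$ and $(0,1)$.

\begin{thm}\label{thmmain}
There is exactly one way to assign to every abelian variety $X$ a decomposition $\cR=\bigoplus_{p,q\in\Z}\cR_{p,q}$ into sheaves of vector spaces with the following properties.
\begin{enumerate}[i).]
\item The derivatives $\partial_{z_i}$ and $\partial_{\bar z_i}$ have bidegrees $(-1,0)$ and $(0,-1)$. Hence $\cE^\bullet=\bigoplus\cE^\bullet_{p,q}$ is a direct sum of subcomplexes, and $\Omega_X^\bullet$ is a bigraded subcomplex.
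\item For every Zariski open $U\subseteq X$ and all $k,p,q$, the inclusion into smooth forms induces an isomorphism
\[
\mathbb{H}^k(U,\cE^\bullet_{p,q})\cong I^{p,q}H^k(U)\,.
\]
\item Pull-backs by isogenies and translations preserve bidegrees, and bidegrees add under external products.
\end{enumerate}
If $U$ is the complement of a divisor, then the left hand side in (ii) is the cohomology of the complex $\cE^\bullet_{p,q}(U)$ of global forms.
\end{thm}

In particular, let $D\subseteq X$ be any divisor. Every closed meromorphic form with poles along $D$ is canonically a finite sum of closed meromorphic forms with poles along $D$, and these represent the Deligne components of its class. We make the decomposition explicit in the following cases.
\begin{itemize}
\item For logarithmic forms and any $D$, it is determined by convergent integrals of residues (Proposition \ref{proplog}). Theta divisors are treated in Examples \ref{extheta} and \ref{exgenus2}.
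\item For $D=\sD$ with arbitrary $c_{k,\ell}$, we describe it on all forms. The index $q$ is the modular weight, and $-p$ counts derivatives (Theorem \ref{thmweight}). This includes the configuration spaces of $E$.
\item For $\omega_n$ we give a closed formula, valid whenever $\omega_n$ is defined (Theorem \ref{thmomega}). For generic parameters it is the theorem of Sheng and Zhou. In general there are further components, in $I^{p,q}$ with $p<n$, and their classes can be nonzero (Example \ref{exn3}).
\end{itemize}
For non-logarithmic forms on a general divisor we have the construction, but no closed formula. The construction also applies Zariski locally on every smooth variety (Corollary \ref{corlocal}), whereas no such bigrading is natural for all morphisms of varieties (Remark \ref{remsharp}).\\

The main idea is to identify the \emph{functions} on $U$ with the $n$-th \emph{cohomology} of $U$ with coefficients in a flat bundle of infinite rank. Each step of the Hodge filtration on this group is computed by unipotent local systems, and so it carries a Deligne splitting.

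The tools come from earlier work. The identification is a form of the Fourier transform for $\mathcal D$-modules \cite{La}, whose Hodge theory is studied in \cite{PS}. Mixed Hodge theory with unipotent coefficients goes back to Hain and Zucker \cite{HZ}, and our twisted complexes are variants of the thickened complexes of \cite{EGHMW,EH}. The uniqueness proof uses the geometric realization of the logarithm sheaf, an idea from \cite{BeL}.

Among related results, Brown and Levin \cite{BrL} built a model for the configuration spaces of $E$ out of logarithmic Eisenstein-Kronecker forms. Bibby \cite{Bi} and Dupont \cite{Du} computed the weight-graded cohomology of arrangement complements. Zhou \cite{Zh} expressed the $I^{n,0}$-component through regularized integrals. Looijenga \cite[Theorem 4.3]{Lo} found a meromorphic $n$-form of Hodge type $(n-1,n-1)$ on the $n$-th power of a curve. Cho and Nakayashiki \cite{CN} described the functions with poles on a smooth theta divisor as a module over $\C[\partial_{z_1},\dots,\partial_{z_n}]$.

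\subsection*{Structure of the paper}

Section 2 collects preliminaries. In Section 3 we put a bigrading on twisted cohomology, and in Section 4 we use it to construct the decomposition of Theorem \ref{thmmain}. Section 5 compares it with the modular weight, and Section 6 treats $\omega_n$. The proofs of uniqueness and of a spanning statement are given in Section 7.

\subsection*{Notation and conventions}
\begin{itemize}
\item Cohomology has complex coefficients, and $[n]=\{1,\dots,n\}$.
\item $\sH$ is the algebra of translation-invariant forms on $X$, and $\Omega=dz_1\wedge\cdots\wedge dz_n$.
\item The \emph{type} of a form is its Dolbeault type. The word \emph{bidegree} refers to the bigradings constructed here, which are written as subscripts.
\item In polynomials in $\bar z$, the variables $z$ and $\bar z$ are treated as independent.
\end{itemize}

\section{Preliminaries}

\subsection{Almost-meromorphic functions}

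The functions on $X$ that are locally polynomials of degree at most $b$ in $\bar z$, with holomorphic coefficients, form a holomorphic vector bundle. It is algebraic by GAGA, and $\cR$ is the union of these bundles. Thus $\cR$ is quasi-coherent. We use the same letter for its pull-back to a variety \'etale over $X$.

For a section $f$ of $\cR$ and new variables $y_1,\dots,y_n$, set
\[
\widetilde f:=f(z,\bar z+y)=\sum_{\beta}\partial_{\bar z}^\beta f\cdot \frac{y^\beta}{\beta!}\,.
\]
The local substitution $y\mapsto y-\bar z$ turns the operator
\[
\nabla'':=\bar\partial-\sum_i d\bar z_i\,\partial_{y_i}
\]
into $\bar\partial$. So $f\mapsto\widetilde f$ identifies the Dolbeault complex of $\cR$ with the complex of $(0,\bullet)$-forms depending polynomially on $y$, with differential $\nabla''$.

\begin{lem}\label{lemvanishing}
One has $\cR(X)=\C$. For every effective divisor $D$, possibly empty, one has $H^i(X-D,\cR)=0$ for $i>0$.
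\end{lem}
\begin{proof}
The case $D=\varnothing$ is well known \cite{La}. Filtering by the degree in $y$, one may replace the $(0,\bullet)$-forms by the invariant ones. This gives the polynomial de Rham complex in $y$, whose cohomology is $\C$.

In general $D$ is pulled back from an ample divisor on a quotient of $X$. By Poincar\'e reducibility there is an isogeny $X_1\times X_2\to X$ under which the preimage of $X-D$ is $U_1\times X_2$, with $U_1$ affine. The group $H^i(X-D,\cR)$ is a direct summand of $H^i(U_1\times X_2,\cR)$, which vanishes for $i>0$ by the K\"unneth formula.
\end{proof}

This proves the last sentence of Theorem \ref{thmmain}.

\subsection{Logarithmic complexes and the Deligne splitting}

Let $U$ be smooth and quasi-projective. Let $\overline U$ be a smooth projective compactification whose boundary $B$ is a simple normal crossing divisor, with local equation $\prod w_i=0$. We use three algebras of forms on $U$,
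\begin{equation}\label{eqthree}
K_U\supseteq A_U\subseteq A_U^\star\,.
\end{equation}
Locally on $\overline U$, the algebra $A_U$ is generated by the smooth forms and the $dw_i/w_i$. For $K_U$ one adds the generators $\log|w_i|$ and $d\bar w_i/\bar w_i$. On both, the filtration $W$ counts singular generators, and $F^p$ is the sum of the types $(r,s)$ with $r\geq p$.

The algebra $A_U^\star$ consists of the smooth forms with holomorphic poles along $B$. On it $F$ denotes the pole order filtration. In type $(r,s)$, the space $F^p$ is locally spanned by the smooth forms divided by $\prod w_i^{k_i+1}$, where $k_i\geq0$ and $\sum k_i\leq r-p$. In all three cases $F$ is exhaustive, and $F^p=0$ for $p>\dim U$.

We need the following results, stated for global sections of fine resolutions.
\begin{enumerate}[(a)]
\item The inclusion $A_U\subseteq K_U$ is a bifiltered quasi-isomorphism, and $K_U$ is a real mixed Hodge complex that induces the mixed Hodge structure of $H^\bullet(U)$ \cite[Section 2]{Bu}. In particular, $d$ is strict for $F$ on $\gr^W_jK_U$, and $H^k(\gr_j^WK_U)$ is pure of weight $k+j$.
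\item Each $F^pA_U\to F^pA_U^\star$ is a quasi-isomorphism \cite[II, 3.13]{D70}.
\item If $K$ is a mixed Hodge complex, then $H^k(F^pK)\to H^k(K)$ is injective, and $H^k(K)$ is a mixed Hodge structure with weight filtration $\widetilde W_j=W_{j-k}$ \cite[8.1.9]{D74}.
\end{enumerate}
The Deligne splitting is
\begin{equation}\label{eqIpq}
I^{p,q}=F^p\cap\widetilde W_{p+q}\cap\Big(\overline F^{\,q}\cap\widetilde W_{p+q}+\sum_{i\geq2}\overline F^{\,q-i+1}\cap\widetilde W_{p+q-i}\Big)\,,
\end{equation}
and $F^p=\bigoplus_{p'\geq p}\bigoplus_qI^{p',q}$. By \eqref{eqIpq}, a linear or bilinear map compatible with $\widetilde W,F,\overline F$ is compatible with the splittings.

\subsection{Kronecker theta function}

Let $E=\C/\Lambda_\tau$, where $\Lambda_\tau=\Z\oplus\Z\tau$. Let $\theta$ be the odd theta function with $\theta'(0)=1$, and let $\bY=-\pi/\im\tau$. As in \cite[Section 2.1]{SZ}, define $\he_m\in\cR(E-\{0\})$ by
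\begin{equation}\label{eqS}
\hS_\lambda(z):=e^{\lambda\bY(\bar z-z)}\frac{\theta(z+\lambda)}{\theta(z)\theta(\lambda)}=\sum_{m\geq0}\he_m(z)\lambda^{m-1}\,,
\end{equation}
and write $\he_m^{(a)}=\partial_z^a\he_m$. One has $\he_0=1$ and $\he_m(-z)=(-1)^m\he_m(z)$. For $m\geq1$,
\begin{equation}\label{eqem}
\partial_{\bar z}\he_m=\bY\he_{m-1}\,,\qquad \he_m(z)=\frac{(\bY\bar z)^{m-1}}{(m-1)!\,z}+\cdots\,,
\end{equation}
where the dots stand for a polynomial in $\bar z$ with coefficients holomorphic at $0$. The constant $\widehat\eta_1$ is defined by $\theta'(z)/\theta(z)-\bY z=\zeta(z)-\widehat\eta_1z$, so that $\he_1^{(1)}=-\wp-\widehat\eta_1$.

\section{Bigrading on twisted cohomology}

In this section $V$ is a smooth quasi-projective variety with a morphism to $X$. For $U\subseteq V$ open, the morphism extends to $\overline U$. So $dz_i$ and $d\bar z_i$ are smooth forms on $\overline U$.

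\subsection{Twisted complexes}

Let $\sS=\C[\xi_1,\dots,\xi_n,\bar\xi_1,\dots,\bar\xi_n]$ be the ring of invariant differential operators on $X$. Here $\xi_i,\bar\xi_i$ are dual to $dz_i,d\bar z_i$ and have bidegrees $(-1,0)$, $(0,-1)$.

\begin{dfn}
A \emph{module} is a bigraded $\sS$-module $M=\bigoplus M_{p,q}$ with finite-dimensional components, in which $p$ is bounded above and $q$ is bounded below. Its \emph{truncation} $M[a,b]$ is the subquotient made of the $M_{p,q}$ with $p\geq a$ and $q\leq b$.
\end{dfn}

Thus $M[-\infty,b]$ is a submodule of $M$, and $M[a,b]$ is a finite-dimensional quotient of it. We equip $K_U\otimes M$, $A_U\otimes M$ and $A_U^\star\otimes M$ with the differential
\begin{equation}\label{eqnabla}
\nabla=d-\sum_i dz_i\otimes\xi_i-\sum_i d\bar z_i\otimes\bar\xi_i\,.
\end{equation}
The next definition covers both complexes of modules and \v Cech complexes.

\begin{dfn}
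A \emph{diagram} $P$ is a bounded complex whose terms $P^i$ are finite formal sums of pairs $(U,M)$, with $U\subseteq V$ open and $M$ a module. A map $(U,M)\to(U',M')$ consists of an inclusion $U'\subseteq U$ and a bigraded $\sS$-linear map $M\to M'$.

Choose compactifications such that all the inclusions extend. Let $K(P)$ be the total complex of the $K_U\otimes M$, and define $A(P)$ and $A^\star(P)$ likewise. Put $H^k(P)=H^k(K(P))$, and write $H^k(U,M)$ when $P$ is a single pair in degree $0$.
\end{dfn}

On a summand $K_U\otimes M_{p,q}$ coming from $P^i$, define
\begin{equation}\label{eqfiltrations}
F^r=F^{r-p}K_U\otimes M_{p,q}\,,\quad \overline F^{\,r}=\overline F^{\,r-q}K_U\otimes M_{p,q}\,,\quad W_r=W_{r+i-p-q}K_U\otimes M_{p,q}\,.
\end{equation}
These are filtrations of $K(P)$ by subcomplexes. The same formulas define $F$ and $W$ on $A(P)$, and $F$ on $A^\star(P)$.

\begin{lem}\label{lemcomparison}
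The maps $K(P)\leftarrow A(P)\to A^\star(P)$ are quasi-isomorphisms, and so are their restrictions to each $F^r$.
\end{lem}
\begin{proof}
It suffices to treat one pair $(U,M)$. Cohomology commutes with increasing unions, so we need only treat $F^r$, and we may replace $M$ by $M[-\infty,b]$. Then only finitely many $M_{p,q}$ contribute to $F^r$. Filter by $p+q$. The twisting terms in \eqref{eqnabla} vanish on the graded pieces, so (a) and (b) apply.
\end{proof}

By the same argument, together with (a) and (c), passing to larger compactifications does not change these cohomology groups.

\subsection{Construction of the bigrading}

\begin{prop}\label{propbigrading}
The spaces $H^k(P)$ carry bigradings with the following properties.
\begin{enumerate}[i).]
\item If all modules in $P$ are finite-dimensional, the bigrading is given by \eqref{eqIpq}. In particular, on $H^k(U,\C)$ it is the Deligne splitting of $H^k(U)$.
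\item The space $H^k(F^rK(P))$ maps isomorphically onto the sum of the components with $p\geq r$. For each $b$, the maps $H^k(P[-\infty,b])\to H^k(P[a,b])$, $a\in\Z$, are jointly injective.
\item Bidegrees are preserved by morphisms of diagrams, and by pull-backs along morphisms $V'\to V$ that cover morphisms of varieties $X'\to X$. They add under the products
\[
H^k(U,M)\otimes H^{k'}(U,M')\to H^{k+k'}(U,M\otimes M')\,,
\]
where $\xi_i,\bar\xi_i$ act on $M\otimes M'$ by the Leibniz rule.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that the modules are finite-dimensional. The twisting terms in \eqref{eqnabla} and the differential of $P$ lower $W$ by one. So $\gr_j^WK(P)$ is the direct sum of the untwisted complexes
\[
\gr^W_{j+i-p-q}K_U[-i]\otimes M_{p,q}\,.
\]
By (a), the differential of each is strict for $F$ and $\overline F$. On its $k$-th cohomology, these two filtrations are opposite of weight
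\[
(k-i)+(j+i-p-q)+(p+q)=k+j\,.
\]
Hence the direct sum of $K(P)$ and its complex conjugate is a real mixed Hodge complex. (For large $j$ the complex $\gr^W_j$ is filtered acyclic, so it is harmless that $W$ is unbounded above.) By (c) its cohomology is a mixed Hodge structure. The projection to $H^k(P)$ respects all three filtrations, so \eqref{eqIpq} defines a bigrading of $H^k(P)$. Moreover $H^k(F^rK(P))$ is the sum of the $I^{p,q}$ with $p\geq r$.

Now let $P$ be arbitrary. Since $F^pK_U=0$ for $p>\dim V$, we have
\[
F^rK(P[-\infty,b])=F^rK(P[a,b])\qquad\text{for } a\leq r-\dim V\,.
\]
For such $a$ it follows that
\begin{equation}\label{eqstable}
H^k\big(F^rK(P[-\infty,b])\big)=\bigoplus_{p\geq r}\bigoplus_qI^{p,q}H^k(P[a,b])\,.
\end{equation}
Maps between truncations respect the three filtrations. Hence the bigrading \eqref{eqstable} does not depend on $a$, and it is preserved when $b$ increases. Decreasing $r$ gives the inclusion of a bigraded summand. As $H^k(P)$ is the direct limit of the spaces \eqref{eqstable}, it is bigraded, and (i) and (ii) hold.

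By construction, a class has bidegree $(p,q)$ if and only if it comes from a class in some $H^k(P[-\infty,b])$ whose image in every $H^k(P[a,b])$ lies in $I^{p,q}$. This reduces (iii) to finite-dimensional modules. For products one uses that each finite truncation of $M[-\infty,b]\otimes M'[-\infty,b']$ in degrees $q\leq b+b'$ is a quotient of $M[a,b]\otimes M'[a,b']$ for $a\ll0$. In the finite-dimensional case, all the maps in (iii) are compatible with \eqref{eqfiltrations}, hence with \eqref{eqIpq}. The same reasoning shows that the bigrading does not depend on the compactifications.
\end{proof}

Shifting the bidegrees of all modules shifts the bigrading by the same amount. Shifting $P$ in cohomological degree does not change bidegrees.

\section{Cohomology classes of almost-meromorphic forms}

In this section $V\to X$ is \'etale and $U\subseteq V$ is open. For Theorem \ref{thmmain} one takes $V=X$.

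\subsection{Functions as twisted cohomology classes}

Consider the module
\[
\sM:=\C[\xi_1,\dots,\xi_n,y_1,\dots,y_n]\,.
\]
Here $y_i$ has bidegree $(0,1)$, the operator $\xi_i$ acts by multiplication, and $\bar\xi_i$ acts as $\partial_{y_i}$. This module does not depend on the linear coordinates, provided $y$ transforms like $\bar z$.

\begin{prop}\label{propfunctions}
One has $H^{n+i}(U,\sM)\cong H^i(U,\cR)$ for all $i\in\Z$. For $i=0$, the function $f$ corresponds to the class of $\widetilde f\,\Omega\in A_U^\star\otimes\sM$, and $\partial_{z_j},\partial_{\bar z_j}$ correspond to $\xi_j,\bar\xi_j$.
\end{prop}
\begin{proof}
By Lemma \ref{lemcomparison} we may compute with $A_U^\star$. The form $\Omega$ vanishes only along $B$, so the $dz_j$ are a basis of the $1$-forms with poles along $B$. Let $Q$ be the space of $(0,\bullet)$-forms in $A_U^\star$ that depend polynomially on $y$. Then
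\[
A_U^\star\otimes\sM=\textstyle\bigwedge(dz_1,\dots,dz_n)\otimes Q[\xi]\,,\qquad \nabla=\sum_jdz_j(\partial_{z_j}-\xi_j)+\nabla''\,.
\]
The first term is the Koszul differential of the commuting operators $\partial_{z_j}-\xi_j$. The space $Q[\xi]$ is freely generated by $Q$ over the polynomial ring in these operators, as one sees by filtering by the degree in $\xi$. So the Koszul complex has cohomology only in degree $n$, where it is $Q$. It follows that the inclusion of the subcomplex $\Omega\wedge Q$ is a quasi-isomorphism. A left inverse keeps the terms divisible by $\Omega$ and is given on them by
\begin{equation}\label{eqinverse}
\Omega\wedge\sum_\beta g_\beta\,\xi^\beta\longmapsto\Omega\wedge\sum_\beta\partial_z^\beta g_\beta\,.
\end{equation}

Now $(Q,\nabla'')$ is the Dolbeault complex of $\cR$ on $\overline U$ with poles along $B$. By GAGA its cohomology is $H^\bullet(U,\cR)$. The claim on $\xi_j$ follows from \eqref{eqinverse}, and the claim on $\bar\xi_j$ from the definition of $\widetilde f$.
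\end{proof}

\begin{dfn}\label{dfnbigrading}
Let $\cR_{p,q}(U)$ be the space of those $f\in\cR(U)$ for which $[\widetilde f\,\Omega]\in H^n(U,\sM)$ has bidegree $(n+p,q)$.
\end{dfn}

Since $F^{n+1}(K_U\otimes\sM)=0$, only $p\leq0$ occurs. By Proposition \ref{propbigrading} (iii), restriction to open subsets preserves bidegrees, so we obtain a decomposition of the sheaf $\cR$.

The operators $\xi_j,\bar\xi_j$ are endomorphisms of $\sM$ of bidegrees $(-1,0)$ and $(0,-1)$. This gives Theorem \ref{thmmain} (i). Isogenies and translations identify the modules $\sM$ of their source and target. For a product of two abelian varieties, $\sM$ is the tensor product of the pull-backs of the two modules, and $\Omega$ is the product of the two volume forms. Hence Proposition \ref{propbigrading} (iii) also gives Theorem \ref{thmmain} (iii).

\subsection{Deligne splitting on form level}

\begin{thm}\label{thmsplitting}
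The natural map $\mathbb H^k(U,\cE^\bullet_{p,q})\to H^k(U)$ is an isomorphism onto $I^{p,q}H^k(U)$.
\end{thm}
\begin{proof}
Introduce variables $u_1,\dots,u_n,v_1,\dots,v_n$ of degree one, with $u_i$ of bidegree $(1,0)$ and $v_i$ of bidegree $(0,1)$. Form the complex of modules
\[
C=\textstyle\bigwedge(u,v)\otimes\sM\,,\qquad d_C=\sum_iu_i\xi_i+\sum_iv_i\partial_{y_i}\,.
\]
We regard $A_U^\star\otimes C$ as a graded-commutative algebra. Its differential is
\begin{equation}\label{eqtotal}
\nabla=d+\sum_i(u_i-dz_i)\xi_i+\sum_i(v_i-d\bar z_i)\partial_{y_i}\,.
\end{equation}

\emph{Step 1: a chain map.} Put $\varpi=(dz_1-u_1)\cdots(dz_n-u_n)$. For $\alpha=\sum f_{IJ}\,dz_I\,d\bar z_J$ in $\cE^\bullet(U)$, define
\[
\kappa(\alpha):=\sum\widetilde f_{IJ}\,u_Iv_J\,\varpi=\sum\widetilde f_{IJ}\,dz_I\,v_J\,\varpi\,.
\]
The two expressions agree because $(dz_i-u_i)\varpi=0$. Since $\partial_{\bar z_i}\widetilde f=\partial_{y_i}\widetilde f$, we have
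\[
\nabla\widetilde f=\sum_i\widetilde{\partial_{z_i}f}\,dz_i+\sum_i\widetilde{\partial_{\bar z_i}f}\,v_i+\sum_i(u_i-dz_i)\xi_i\widetilde f\,.
\]
The last sum is killed by $\varpi$. Therefore $\nabla\kappa(\alpha)=\kappa(d\alpha)$.

\emph{Step 2: $\kappa$ induces a bigraded isomorphism.} Choose a finite affine cover $\mathfrak U$ of $U$. The total \v Cech complex $\mathcal B=\check C(\mathfrak U,\cE^\bullet)$ is bigraded and computes $\mathbb H^\bullet(U,\cE^\bullet)$. Let $P$ be the diagram given by the total \v Cech complex of $\mathfrak U$ with coefficients in $C$.

Applied termwise, $\kappa$ is a chain map $\mathcal B\to A^\star(P)$ of degree $n$. It sends $\mathcal B^{\geq k}$ into $A^\star(P^{\geq k})$. On the $k$-th graded pieces it is
\[
f\,dz_I\,d\bar z_J\longmapsto\widetilde f\,u_Iv_J\,\Omega\,.
\]
By Proposition \ref{propfunctions}, the groups $H^j(P^k)$ vanish for $j\neq n$, and this map is an isomorphism $\mathcal B^k\cong H^n(P^k)$. It has bidegree $(n,0)$ by Definition \ref{dfnbigrading}. Thus $\kappa$ is a quasi-isomorphism on every $\mathcal B^{\geq k}$.

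In particular, $\kappa$ identifies the cocycles in $\mathcal B^k$ with $H^{n+k}(P^{\geq k})$, and the first of the two maps
\[
H^n(P^k)\longleftarrow H^{n+k}(P^{\geq k})\longrightarrow H^{n+k}(P)
\]
is injective. Both maps come from morphisms of diagrams, so they preserve bidegrees. Let $\alpha\in\mathcal B^k$ be a cocycle of bidegree $(p,q)$. Then $[\kappa(\alpha)]$ has bidegree $(n+p,q)$ on the left, hence in the middle, hence on the right.

\emph{Step 3: comparison with $H^k(U)$.} Let $C'=\bigwedge(v)\otimes\C[y]\cdot u_1\cdots u_n$, on which the $\xi_i$ act by zero. There are morphisms of complexes of modules
\[
C\xrightarrow{\ \rho\ }C'\xleftarrow{\ \iota\ }\C\cdot u_1\cdots u_n\,,
\]
where $\rho$ sets $\xi=0$ and keeps the terms divisible by $u_1\cdots u_n$. In the variables $u_i-dz_i$ and $v_i-d\bar z_i$, the complex \eqref{eqtotal} is the tensor product of $A_U^\star$, the Koszul complex of $\C[\xi]$, and the de Rham complex of $\C[y]$. So $\rho$ and $\iota$ become quasi-isomorphisms after tensoring with $A_U^\star$. The substitution $\epsilon$ given by $y\mapsto0$ and $v_i\mapsto d\bar z_i$ is a chain map on $A_U^\star\otimes C'$, and it is a left inverse of $\iota$.

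All of this commutes with restriction, so it applies to the \v Cech complexes. The augmentation from $(U,\C)$ to the \v Cech diagram with coefficients in $\C$ also induces an isomorphism. By Proposition \ref{propbigrading} (i) and (iii), $\epsilon\rho$ therefore induces an isomorphism
\[
H^{n+k}(P)\cong H^k(U)\cdot u_1\cdots u_n
\]
that takes bidegree $(n+p,q)$ to $I^{p,q}H^k(U)\cdot u_1\cdots u_n$. Finally, the second expression for $\kappa$ gives
\[
\epsilon\rho\kappa(\alpha)=(-1)^n\alpha\cdot u_1\cdots u_n\,.
\]
So the composite of our two isomorphisms is the natural map, up to sign.
\end{proof}

The following statement, proved in Section \ref{secunique}, completes the proof of Theorem \ref{thmmain}.

\begin{prop}\label{propunique}
At most one assignment of bigradings satisfies (i)--(iii) of Theorem \ref{thmmain}.
\end{prop}

On affine open sets, both $\Omega_V^\bullet$ and $\cE^\bullet$ compute de Rham cohomology. So $\Omega^\bullet_V\subseteq\cE^\bullet$ is a bigraded quasi-isomorphism, and Theorem \ref{thmsplitting} also holds with $\Omega_V^\bullet$ in place of $\cE^\bullet$.

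\begin{cor}\label{corlocal}
Every point of a smooth complex variety has a Zariski neighborhood $V_0$ such that the complex of sheaves $\Omega_{V_0}^\bullet$ has a bigrading inducing the Deligne splitting on every open subset of $V_0$.
\end{cor}
\begin{proof}
Choose an affine neighborhood with an \'etale map $V_0\to(\mathbb P^1)^n=E^n/\{\pm1\}^n$ whose image avoids the branch locus. The fiber product $V=V_0\times_{(\mathbb P^1)^n}E^n$ is \'etale over $E^n$, and it is a finite \'etale cover of $V_0$ with group $\{\pm1\}^n$. This group preserves the bigrading of $\Omega_V^\bullet$ by Proposition \ref{propbigrading} (iii). Take invariants.
\end{proof}

\begin{rem}\label{remsharp}
Two possible strengthenings of Theorem \ref{thmmain} are false.
\begin{enumerate}[i).]
\item Bidegrees do not add under all products. Indeed $\he_1^{\,2}=2\he_2-\he_1^{(1)}-\widehat\eta_1$, and the three terms have different bidegrees by Theorem \ref{thmweight} below.
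\item No bigrading of algebraic forms that induces the Deligne splitting is natural for all morphisms of smooth affine varieties. By scaling, a natural linear operator on $1$-forms sends $x\,dy$ on $\mathbb A^2$ to $\mu\,x\,dy+\nu\,y\,dx$. Restricting to $y=1$ gives $\nu=0$. Every $1$-form is a sum of pull-backs of $x\,dy$, so the operator is a scalar. But the projection of $H^1(E-\{0\})$ to $I^{1,0}$ is not a scalar.
\end{enumerate}
\end{rem}

\subsection{Logarithmic forms and pole orders}

Call $f\in\cR(U)$ \emph{logarithmic} if the coefficients of $f\Omega$, as a polynomial in $\bar z$, have logarithmic poles along $B$. For a set $I$ of components of $B$, let $B_I$ be their intersection and $\res_I$ the iterated Poincar\'e residue. We put $B_\varnothing=\overline U$.

\begin{prop}\label{proplog}
\begin{enumerate}[i).]
\item The space $\bigoplus_q\cR_{0,q}(U)$ consists of the logarithmic functions. A logarithmic $f$ lies in $\cR_{0,q}(U)$ if and only if
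\begin{equation}\label{eqintegrals}
\int_{B_I}\res_I\big(\partial_{\bar z}^\beta f\cdot\Omega\big)\wedge\overline\psi=0\qquad\text{whenever } |I|+|\beta|\neq q\,,
\end{equation}
for all holomorphic forms $\psi$ of top degree on $B_I$.
\item If $U=X-D$ with $D$ smooth and $a\geq0$, then $\bigoplus_{p\geq-a}\bigoplus_q\cR_{p,q}(U)$ consists of the functions with poles of order at most $a+1$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The part of $F^n(A_U\otimes\sM)$ of degree at most $n$ consists of the logarithmic $(n,0)$-forms with coefficients in $\C[y]$. So the first claim follows from Lemma \ref{lemcomparison} and Proposition \ref{propbigrading} (ii).

Let $f\in\cR_{0,q}(U)$. As $\partial_{\bar z}^\beta$ lowers $q$ by $|\beta|$, it suffices to prove \eqref{eqintegrals} for $\beta=0$. Let $N=\sM[0,b]$, the polynomials of degree at most $b$ in $y$, with $b$ large. Then $[\widetilde f\,\Omega]\in I^{n,q}H^n(U,N)$.

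Put $m=n-|I|$, and let $B_I^\circ$ be $B_I$ minus the other components of $B$. The residue $H^n(U,N)\to H^m(B_I^\circ,N)$ lowers $W$ and $F$ by $|I|$, and the same holds for the conjugate module $\overline N$. Up to a constant it is the topological residue for the local system of $\nabla$-flat sections, so it commutes with conjugation up to sign. Hence it also lowers $\overline F$ by $|I|$, and it sends our class into $I^{m,q-|I|}$.

On the elements of degree $m$ of $K_{B_I^\circ}\otimes N$, consider the functional
\[
\alpha\longmapsto\int_{B_I}\alpha|_{y=0}\wedge\overline\psi\,.
\]
Only the $(m,0)$-part of $\alpha|_{y=0}$ contributes. So the integral converges, and it vanishes on $\overline F^{\,1}$. For $\alpha=\nabla\alpha'$ the integrand is $d(\alpha'|_{y=0}\wedge\overline\psi)$, because the twisting terms contain some $d\bar z_i$. Its integral is zero by Stokes' theorem: along $|w_i|=\varepsilon$ the factor $d\bar w_i$ of $\overline\psi$ kills $dw_i/w_i$, so the boundary terms are $O(\varepsilon|\log\varepsilon|^k)$ for some $k$.

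Now $H^m(B_I^\circ,N)$ has weights at least $m$. By \eqref{eqIpq}, the space $I^{m,j}$ is zero for $j<0$ and lies in $\overline F^{\,1}$ for $j>0$. This proves \eqref{eqintegrals}.

Conversely, assume \eqref{eqintegrals}, and let $g$ be $f$ minus its component in $\cR_{0,q}(U)$. By what we have shown, the integrals vanish for $g$ for all $I$ and $\beta$. Suppose $g\neq0$. Choose $\beta$ maximal with $h=\partial_{\bar z}^\beta g\neq0$, so that $h$ is meromorphic. Then choose $I$ maximal with $\psi=\res_I(h\Omega)\neq0$. This $\psi$ is holomorphic, and $\int\psi\wedge\overline\psi\neq0$, a contradiction.

(ii) Take $\overline U=X$. The space in question is $H^n(F^{n-a}(A_U^\star\otimes\sM))$. If $f$ has a pole of order at most $a+1$, then $\widetilde f\,\Omega\in F^{n-a}$. Conversely, for a cocycle in $F^{n-a}$, the coefficient $g_\beta$ in \eqref{eqinverse} has a pole of order at most $a+1-|\beta|$. So $\sum\partial_z^\beta g_\beta$ has a pole of order at most $a+1$.
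\end{proof}

\begin{ex}\label{extheta}
Let $X=\C^n/(\Z^n+\tau\Z^n)$ be principally polarized, with Riemann theta function $\vartheta$ and theta divisor $\Theta$, and let $U=X-\Theta$. The pair $(X,\Theta)$ is log canonical \cite[Theorem 17.13]{Ko}. So the logarithmic functions are those with at most simple poles. The meromorphic ones among them are constant, and therefore the proof above needs only $I=\varnothing$. Writing $\langle\,\cdot\,\rangle$ for the mean over $X$, define
\[
G_\lambda(z)=e^{2\pi\mathbf i\,\lambda^t(\im\tau)^{-1}\im z}\,\frac{\vartheta(z+\lambda)}{\vartheta(z)}\,,\qquad \frac{G_\lambda(z)}{\langle G_\lambda\rangle}=\sum_\gamma g_\gamma(z)\lambda^\gamma\,.
\]
The mean of $\partial_{\bar z}^\beta G_\lambda/\langle G_\lambda\rangle$ is $(-\pi(\im\tau)^{-1}\lambda)^\beta$, which is homogeneous of degree $|\beta|$. Hence the $g_\gamma$ with $|\gamma|=q$ form a basis of $\cR_{0,q}(U)$.
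\end{ex}

\begin{ex}\label{exgenus2}
Suppose in addition that $n=2$ and $\Theta$ is smooth. Let $g_i$ be the coefficient of $\lambda_i$, and put $g_{ij}=\partial_{z_j}g_i\in\cR_{-1,1}(U)$ and $\Delta=\det(g_{ij})$. These functions and $1$ lie in the five-dimensional space $L$ of even meromorphic functions with poles of order at most $3$. This space is bigraded, by Proposition \ref{proplog} (ii).

The form $\partial g_i$ is cohomologous to the invariant $(0,1)$-form $-\bar\partial g_i$. So the classes of $\Omega$, $\partial g_i\wedge dz_j$ and $\partial g_1\wedge\partial g_2=\Delta\Omega$ span the five-dimensional image of $H^2(X)$ in $H^2(U)$. Thus $L\Omega$ injects into $H^2(U)$. As $[\Delta\Omega]\in I^{0,2}$, we get $\Delta\in\cR_{-2,2}(U)$. By \cite[Sections 8 and 9]{CN}, the functions $1,g_{ij},\Delta$ and their derivatives span $\mathcal O(U)$. This determines the splitting of every meromorphic form with poles along $\Theta$.
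\end{ex}

\section{Modular weight grading}

Let $X=E^n$ and put $z_0=0$. Let $\sD$ be any finite union of distinct hypersurfaces
\[
\sD_e=\{s_e=0\}\,,\qquad s_e=z_k-z_\ell+c_e\,,\qquad 0\leq k,\ell\leq n\,,\quad k\neq\ell\,.
\]
No condition is imposed on the $c_e$. We regard $e$ as an edge joining $k$ and $\ell$, and put $U=X-\sD$.

\begin{dfn}
A \emph{forest monomial} is a product
\[
\prod_{e\in T}\he_{m_e}^{(a_e)}(s_e)\,,\qquad m_e\geq1\,,\quad a_e\geq0\,,
\]
where the edge set $T$ contains no cycle. Its \emph{modular weight} is $\sum m_e$, and its \emph{order} is $\sum a_e$.
\end{dfn}

\begin{prop}\label{propspan}
The forest monomials span $\cR(U)$.
\end{prop}

The proof is given in Section \ref{secspan}.

\begin{thm}\label{thmweight}
The space $\cR_{-a,q}(U)$ is the span of the forest monomials of order $a$ and modular weight $q$.
\end{thm}
\begin{proof}
By \eqref{eqem}, the function $\he_m$ is logarithmic on $E-\{0\}$, and $\res_0(\he_m\,dz)=0$ for $m\neq1$. For $m\geq1$ its mean is zero, because $\bY\he_m\,d\bar z\wedge dz=d(\he_{m+1}dz)$ and $\he_{m+1}$ is bounded. So Proposition \ref{proplog} (i) gives $\he_m\in\cR_{0,m}$, and hence $\he_m^{(a)}\in\cR_{-a,m}$.

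For a forest $T$, the functions $s_e$ with $e\in T$, together with some of the $z_j$, define an isomorphism of varieties $E^n\to E^n$. By Theorem \ref{thmmain} (iii), a forest monomial of order $a$ and modular weight $q$ therefore lies in $\cR_{-a,q}(U)$. Proposition \ref{propspan} gives the equality.
\end{proof}

For the divisor \eqref{eqskl} with generic parameters, $\cR_{0,q}(U)$ is thus the space $M_q$ of \cite[Definition 3.9]{SZ}.

\section{Application: the Gromov-Witten form for all parameters}

Let $s_{k,\ell}=z_k-z_\ell+c_{k,\ell}$ for $k,\ell\in[n]$, and let $U\subseteq E^n$ be the complement of the divisor \eqref{eqskl}. We assume only that $c_{k,k}\notin\Lambda_\tau$, which is needed to define the form of \cite[Definition 5.1]{SZ}:
\begin{equation}\label{eqomega}
\omega_n=(\det Z_n)\,\Omega\,,\qquad Z_n=\begin{pmatrix}0&\mathbf 1^t\\-\mathbf 1&\big(\he_1(s_{k,\ell})\big)_{k,\ell}\end{pmatrix}\,,\qquad \mathbf 1=(1,\dots,1)^t\,.
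\end{equation}

\subsection{Relations attached to cycles}

Let $\gamma=(k_1\cdots k_r)$ be a cyclic permutation of a subset of $[n]$, of length $|\gamma|=r\geq1$. Put $s_i=s_{k_i,\gamma(k_i)}$, and let $c_\gamma$ be the constant $s_1+\cdots+s_r$. Define $\Psi_{m,\gamma}$ by
\[
\prod_{i=1}^r\hS_\lambda(s_i)=\sum_{m\geq0}\Psi_{m,\gamma}\,\lambda^{m-r}\,,\qquad\text{that is,}\qquad\Psi_{m,\gamma}=\sum_{m_1+\cdots+m_r=m}\ \prod_{i=1}^r\he_{m_i}(s_i)\,.
\]
These functions are meromorphic, since the exponential factors in \eqref{eqS} multiply to a constant.

Call $\gamma$ \emph{resonant} if $c_\gamma\in\Lambda_\tau$. For resonant $\gamma$, put
\[
\Psi'_\gamma:=\sum_{m_1+\cdots+m_r=r-1}\he^{(1)}_{m_1}(s_1)\prod_{i=2}^r\he_{m_i}(s_i)\,,
\]
and define the numbers $\he_j(c_\gamma)$ by
\begin{equation}\label{eqregularized}
\sum_{j\geq0}\he_j(c_\gamma)\lambda^{j-1}:=\zeta(\lambda)-\widehat\eta_1\lambda\,.
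\end{equation}
For other $\gamma$, put $\Psi'_\gamma:=0$.

\begin{lem}\label{lemcycle}
For every cycle $\gamma$ of length $r$, one has
\begin{equation}\label{eqcycle}
\Psi_{r,\gamma}=\Psi'_\gamma+\sum_{j=1}^r(-1)^{j-1}\he_j(c_\gamma)\,\Psi_{r-j,\gamma}\,.
\end{equation}
If $\gamma$ is resonant, then $\Psi_{r-1,\gamma}=0$.
\end{lem}
\begin{proof}
The non-resonant case is \cite[Corollary 2.11]{SZ}; we include a short proof. Under a lattice translation of $\lambda$, the function $\hS_\lambda(z)$ is multiplied by a character of $z$. So $\hS_{-\lambda}(c_\gamma)\prod_i\hS_\lambda(s_i)$ is elliptic in $\lambda$, and its only pole is at $0$. The vanishing of its residue is \eqref{eqcycle}.

This identity holds with the $s_i$ and $\bar s_i$ as independent variables. Let $\gamma$ now be resonant. By periodicity we may assume $c_\gamma=0$. Apply the identity with $s_1$ replaced by $s_1+\varepsilon$ and $\bar s_1$ unchanged. The generating series of the coefficients $\he_j(s_1+\cdots+s_r)$ becomes
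\[
e^{-\lambda\bY\varepsilon}\frac{\theta(\varepsilon+\lambda)}{\theta(\varepsilon)\theta(\lambda)}=\frac1\varepsilon+\zeta(\lambda)-\widehat\eta_1\lambda+O(\varepsilon)\,.
\]
Only the term $j=1$ has a pole in $\varepsilon$. Comparing coefficients of $\varepsilon^{-1}$ gives $\Psi_{r-1,\gamma}=0$, and comparing constant terms gives \eqref{eqcycle}.
\end{proof}

In particular, $\Psi'_\gamma$ is meromorphic and does not depend on the choice of $k_1$. For $c_\gamma=0$ the functions $\Psi_{m,\gamma}$ go back to Dolan and Goddard \cite{DG}.

The next identity is equivalent, for generic parameters, to \cite[Theorem 5.6 (i)]{SZ}. We give a different proof, valid for all parameters.

\begin{lem}\label{lemdet}
With $\gamma_0$ and $\gamma$ running over the cycles of $\sigma$, fixed points included, one has
\[
\det Z_n=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\sum_{\gamma_0}\Psi_{|\gamma_0|-1,\gamma_0}\prod_{\gamma\neq\gamma_0}\Psi_{|\gamma|,\gamma}\,.
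\]
\end{lem}
\begin{proof}
Consider the matrix
\[
\big(\hS_\lambda(s_{k,\ell})\big)=\lambda^{-1}\mathbf 1\mathbf 1^t+\big(\he_1(s_{k,\ell})\big)+O(\lambda)\,.
\]
Its polar part has rank one. So all its minors have at most a simple pole at $\lambda=0$, and the residue of its determinant is $\mathbf 1^t\operatorname{adj}(\he_1(s_{k,\ell}))\mathbf 1=\det Z_n$.

Take commuting variables $\epsilon_k$ with $\epsilon_k^2=0$. Summing over all cycles, put
\[
L=\sum_mL_m\lambda^m:=\sum_\gamma(-1)^{|\gamma|-1}\prod_{k\in\gamma}\epsilon_k\,\hS_\lambda(s_{k,\gamma(k)})\,.
\]
Then $e^L$ is the generating polynomial of the principal minors, so it has at most a simple pole. Write $L=L_-+L_+$, where $L_-$ is the polar part. Then $e^{L_-}=e^Le^{-L_+}$ also has at most a simple pole. It is a polynomial in $\lambda^{-1}$, so it equals $1+L_{-1}/\lambda$. Therefore the residue of $e^L$ is $L_{-1}e^{L_0}$. Now take the coefficient of $\epsilon_1\cdots\epsilon_n$.
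\end{proof}

\subsection{The splitting formula}

For each cycle $\gamma$ put
\[
\Phi_\gamma(x,t):=x\,t^{|\gamma|-1}\Psi'_\gamma+\sum_{j=1}^{|\gamma|}(-1)^{j-1}t^{|\gamma|-j}\,\he_j(c_\gamma)\,\Psi_{|\gamma|-j,\gamma}\,.
\]

\begin{thm}\label{thmomega}
Define forms $\phi_{a,q}$ by
\begin{equation}\label{eqgenerating}
\sum_{a,q}x^at^q\phi_{a,q}=\sum_{\sigma\in\mathfrak S_n}\sgn(\sigma)\sum_{\gamma_0}t^{|\gamma_0|-1}\Psi_{|\gamma_0|-1,\gamma_0}\prod_{\gamma\neq\gamma_0}\Phi_\gamma(x,t)\cdot\Omega\,.
\end{equation}
Then each $\phi_{a,q}$ is a closed meromorphic form, regular on $U$, and
\[
\omega_n=\sum_{a,q}\phi_{a,q}\,,\qquad[\phi_{a,q}]\in I^{n-a,q}H^n(U)\,.
\]
\end{thm}
\begin{proof}
The forms are meromorphic of top degree, hence closed. By Lemmas \ref{lemcycle} and \ref{lemdet}, setting $x=t=1$ gives $\omega_n$.

Each monomial in $\Psi_{m,\gamma}$ with $m<|\gamma|$, and each monomial in $\Psi'_\gamma$, omits an edge of $\gamma$. The former have order $0$ and modular weight $m$. The latter have order $1$ and modular weight $|\gamma|-1$. The cycles of $\sigma$ are disjoint, so $\phi_{a,q}/\Omega$ is a combination of forest monomials of order $a$ and modular weight $q$. Now apply Theorems \ref{thmweight} and \ref{thmsplitting}.
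\end{proof}

If no cycle is resonant, then only $a=0$ occurs, and $\phi_{0,j}$ is the form $\phi_j$ of \cite{SZ}. This covers the Gromov-Witten case $c_{k,\ell}=w_k$ for every $n$, provided no nonempty subset of the $w_k$ has its sum in $\Lambda_\tau$. For all parameters, with the convention \eqref{eqregularized}, the $I^{n,0}$-component is
\[
\phi_{0,0}=\sum_{k\in[n]}\ \sum_{\sigma\in\mathfrak S_{[n]\setminus\{k\}}}\ \prod_\gamma\he_{|\gamma|}(c_\gamma)\cdot\Omega\,.
\]
For a resonant $n$-cycle, $\Psi'_\gamma\Omega$ has bidegree $(n-1,n-1)$, in agreement with \cite[Theorem 4.3]{Lo}.

\begin{ex}\label{exn3}
Let $n=3$, and suppose that $(12)$ is the only resonant cycle. Write $s=s_{1,2}$ and $s'=s_{2,3}$. The only component with $a>0$ is
\[
\phi_{1,1}=(\wp(s)+\widehat\eta_1)\,\Omega=\bY\,d\bar s\wedge ds'\wedge dz_3-d\big(\he_1(s)\,ds'\wedge dz_3\big)\,.
\]
The kernel of $H^\bullet(E^3)\to H^\bullet(U)$ is the sum of the Gysin images of the components of $\sD$ \cite[8.2.8]{D74}. This is the ideal generated by $ds\wedge d\bar s$, $ds'\wedge d\bar s'$ and $ds\wedge d\bar s'+ds'\wedge d\bar s$. It does not contain $d\bar s\wedge ds'\wedge dz_3$. So $[\omega_3]$ has a nonzero component in $I^{2,1}$, and it does not lie in $F^3H^3(U)$.
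\end{ex}

\section{Proofs of Proposition \ref{propunique} and Proposition \ref{propspan}}

\subsection{Proof of Proposition \ref{propunique}}\label{secunique}

Suppose that two assignments satisfy (i)--(iii) of Theorem \ref{thmmain}. By (ii), constants have bidegree $(0,0)$ for both. Restriction to a dense open subset is injective, so it suffices to compare them on $\cR(U)$, where $U$ is affine and $0\notin U$.

For a finite-dimensional module $N$, let
\[
T(N):=H^n(\cE^\bullet(U)\otimes N,\nabla)\,.
\]
By (i), each assignment makes $T(N)$ bigraded.

\emph{Step 1: it suffices to show that the two bigradings of every $T(N)$ agree.} The functions of degree at most $b$ in $\bar z$ form a bigraded subspace of $\cR(U)$ for both assignments. On this subspace, the maps
\[
f\longmapsto[\widetilde f\,\Omega]\in T(\sM[a,b])\,,\qquad a\leq0\,,
\]
have bidegree $(n,0)$ for both. They are jointly injective, by Proposition \ref{propbigrading} (ii) and Proposition \ref{propfunctions}. So they determine the bigrading of the subspace.

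\emph{Step 2: reduction to tensor powers.} We have $H^j(\cE^\bullet(U))=H^j(U)=0$ for $j>n$. Filtering $N$ by $p+q$ shows that the same vanishing holds for $\cE^\bullet(U)\otimes N$. So $T$ is right exact.

Let $\mathfrak m=(\xi,\bar\xi)\subseteq\sS$ and $L=\sS/\mathfrak m^2$. For large $m$, the module $N$ is a quotient of a sum of shifts of $\sS/\mathfrak m^{m+1}\cong\operatorname{Sym}^mL$. It therefore suffices to treat $N=L^{\otimes m}$. We shall identify $T(L^{\otimes m})$ with a cohomology group of
\[
V:=\{(z,w_1,\dots,w_m)\in U\times X^m\mid w_j\neq0,\ w_j\neq z\text{ for all }j\}\,.
\]

\emph{Step 3: a model for $V$.} Cover $X^*=X-\{0\}$ by a finite family $\mathfrak V$ of affine open sets that are stable under $-1$. Let $\nu=\Omega\wedge\overline\Omega$. Since $H^{2n}(X^*)=0$, we can write $\nu=d\alpha$ in the total complex $\check C(\mathfrak V,\cE^\bullet)$.

For each assignment, choose $\alpha$ of bidegree $(n,n)$ and invariant under $-1$. The two choices differ by an invariant cocycle of degree $2n-1$. This cocycle is a coboundary, because $-1$ acts as $-1$ on $H^{2n-1}(X^*)=H^{2n-1}(X)$.

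Let $Q_j=\sH\oplus\C x_j\oplus\C x_j'$. Here $\sH$ consists of the invariant forms in $w_j$, and $x_j,x_j'$ have degree $2n-1$ and bidegree $(n,n)$. Define the complex
\[
\mathcal T=\cE^\bullet(U)\otimes Q_1\otimes\cdots\otimes Q_m\,,\qquad dx_j=\nu(w_j)\,,\quad dx_j'=\nu(w_j-z)-\nu(w_j)\,.
\]
Filter $\mathcal T$ by the number of factors $x_j'$. The associated graded complex is the untwisted tensor product, in which $dx_j'=0$.

Let $\mathcal C$ be the iterated \v Cech complex of $\cE^\bullet$ on $V$, for the pull-backs of $\mathfrak V$ along the $2m$ maps $w_j$ and $w_j-z$. It involves only affine open sets, so it computes $H^\bullet(V)$. The substitutions
\[
x_j\mapsto\alpha(w_j)\,,\qquad x_j'\mapsto\alpha(w_j-z)-\alpha(w_j)
\]
define a chain map $\chi:\mathcal T\to\mathcal C$, which has three properties.
\begin{itemize}
\item It is bigraded for the assignment used to choose $\alpha$. Indeed, after expansion each term contains at most one of $\alpha(w_j)$ and $\alpha(w_j-z)$ for each $j$. So it is an external product up to an automorphism of $X^{m+1}$, and (iii) applies.
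\item Its effect on cohomology is the same for both choices of $\alpha$. Replacing $\alpha$ by $\alpha+d\beta$ in the $j$-th factor changes $\chi$ by the homotopy that is zero on $\sH$ and sends $x_j,x_j'$ to $\beta(w_j)$, $\beta(w_j-z)-\beta(w_j)$.
\item It is a quasi-isomorphism. By the filtration above, we may replace $\cE^\bullet$ by the smooth forms on both sides. Then $\chi$ comes from a map of complexes of fine sheaves on $U$. The map $V\to U$ is a smooth fiber bundle, so by K\"unneth it suffices to check that $Q_j$ computes $H^\bullet(X-\{0,z\})$ for fixed $z$. This cohomology is $\sH^{\leq2n-1}$ together with one class of degree $2n-1$, detected by a small sphere around $z$. The cocycle $\alpha(w-z)-\alpha(w)$ has a nonzero period on this sphere, since otherwise $\nu$ would be exact on $X$.
\end{itemize}
By (ii), both bigradings of $H^\bullet(\mathcal T)$ are the pull-back of the Deligne splitting of $H^\bullet(V)$ by the same isomorphism. So they agree.

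\emph{Step 4: conclusion.} Project $Q_j$ onto $\sH^{2n-1}\oplus\C x_j'$, which is the top cohomology of the untwisted complex $Q_j$. The kernel of the resulting projection of $\mathcal T$ is a subcomplex. In the quotient, $dx_j'$ is the part of $\nu(w_j-z)$ that is linear in $dz$ and $d\bar z$. The contractions of $\nu$ with the $\xi_i$ and $\bar\xi_i$ form a basis of $\sH^{2n-1}$. So the quotient is $\cE^\bullet(U)\otimes L^{\otimes m}$, shifted by $m(2n-1)$ in degree and by $(mn,mn)$ in bidegree.

By the filtration above, the kernel has no cohomology in degrees at least $n+m(2n-1)$. We obtain
\[
H^{n+m(2n-1)}(\mathcal T)\cong T(L^{\otimes m})\,,
\]
compatibly with both bigradings. Hence they agree on $T(L^{\otimes m})$.\qed

\subsection{Proof of Proposition \ref{propspan}}\label{secspan}

We use induction on the number of hypersurfaces, for all $n$ at once. If there are none, then $\cR(U)=\C$ by Lemma \ref{lemvanishing}.

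Otherwise fix an edge $e$. Use as coordinates $s=s_e$ and all $z_j$ except one that occurs in $s_e$. The other hypersurfaces cut out on $\sD_e\cong E^{n-1}$ an arrangement of the same kind, with fewer members. Let $U'$ be its complement. For each member, choose one $\sD_{e'}$ that induces it, and use the restriction of $s_{e'}$ as its equation. A forest monomial on $U'$ then lifts to a monomial on $U$, whose edges together with $e$ form a forest.

Let $f\in\cR(U)$ have a pole of order at most $a+1$ along $\sD_e$, where $a\geq0$. Setting $s=0$ and keeping $\bar s$ as an indeterminate, define
\[
\operatorname{lead}(f):=(s^{a+1}f)|_{s=0}=\sum_jg_j\,\bar s^{\,j}\,,\qquad g_j\in\cR(U')\,.
\]
Let $N_w\subseteq\cR(U')$ be the span of the forest monomials of modular weight at most $w$. By induction there is a $w$ such that
\begin{equation}\label{eqweightbound}
g_j\in N_{w-j}\qquad\text{for all }j\,.
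\end{equation}

If $\operatorname{lead}(f)\neq0$, let $j$ be the least index with $g_j\neq0$. Lift $g_j$, monomial by monomial, to a function $G$ on $U$ of modular weight at most $w-j$. Then $h=\he_{j+1}^{(a)}(s)\,G$ is a combination of forest monomials, and by \eqref{eqem}
\[
\operatorname{lead}(h)=\frac{(-1)^aa!\,\bY^j}{j!}\sum_{i\geq0}\frac{\bar s^{\,j+i}}{i!}\,(\partial_{\bar s}^iG)|_{\sD_e}\,.
\]
Again by \eqref{eqem}, $(\partial_{\bar s}^iG)|_{\sD_e}$ lies in $N_{w-j-i}$, and for $i=0$ it equals $g_j$. So subtracting a multiple of $h$ from $f$ preserves \eqref{eqweightbound} and increases the least index $j$. Since $N_{w-j}=0$ for $j>w$, after finitely many steps $\operatorname{lead}(f)=0$. The pole order along $\sD_e$ has then dropped.

Repeating this, we reach a function with no pole along $\sD_e$. It is a combination of forest monomials, by the induction hypothesis for the arrangement without $\sD_e$.\qed

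\end{document}
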